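\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}[1]{\mathfrak{gl}_{#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\overline{\mathcal{H}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Cone}{\mathrm{Cone}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmm}{Theorem}
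\renewcommand{\thethmm}{\Alph{thmm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\begin{document}

\title{Derived annular closures and colored $\gl{N|M}$-link homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the derived trace of Soergel bimodules to construct
$\gl{N|M}$-link homologies for links colored by arbitrary Young diagrams.
They receive spectral sequences from colored HOMFLY--PT homology, and they
kill exactly the colors that do not fit into the $(N|M)$-hook. For
uncolored knots we prove a symmetry between $\gl{N|M}$- and
$\gl{M|N}$-homology, and we construct a spectral sequence from
Khovanov--Rozansky $\gl{N+M}$-homology to $\gl{N|M}$-homology.
\end{abstract}

\maketitle
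\tableofcontents

\section{Introduction}

Let $N,M\in\Z_{\geq 0}$, not both zero, and let $\cL(\vec\lambda)$ be a
framed, oriented link whose components are colored by Young diagrams. Its
Reshetikhin--Turaev $\gl{N|M}$-invariant is a specialization of the colored
HOMFLY--PT polynomial and depends only on $N-M$.

The underlying categories know more. Tubbenhauer, Vaz and Wedrich
\cite{TVW} obtain them from the category of green--red webs by killing the
idempotent of the $(N+1)\times(M+1)$ box. This \emph{not-a-hook relation}
sees $N$ and $M$ separately, and swapping green with red swaps $N$ with
$M$. As pointed out at the end of \cite{TVW}, such statements should be
shadows of the colored $\gl{N|M}$-link homologies conjectured by Gorsky,
Gukov and Sto\v{s}i\'c \cite{GGS}.

We construct such homologies. Our main results are the following three
theorems.

\begin{thmm}(\textbf{The link homologies})\label{thm-A}
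There is an invariant $\cH_{N|M}(\cL(\vec\lambda))$ of framed, oriented,
colored links. It is a bigraded vector space, finite-dimensional in each
bidegree, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Its graded Euler characteristic is the Reshetikhin--Turaev
$\gl{N|M}$-invariant, up to a signed power of $q$ and a non-zero factor
that depends only on the colors.
\item There is a spectral sequence from colored HOMFLY--PT homology to
$\cH_{N|M}(\cL(\vec\lambda))$, which is itself an invariant. The first
differentials $d_{N|M}$ of these spectral sequences anticommute pairwise.
\item For uncolored links, $\cH_{N|0}$ is Khovanov--Rozansky
$\gl{N}$-homology.
\end{enumerate}
\end{thmm}

Recall that $\lambda$ is an \emph{$(N|M)$-hook} if $\lambda_{N+1}\leq M$.

\begin{thmm}(\textbf{The not-a-hook relation})\label{thm-B}
If one of the colors is not an $(N|M)$-hook, then
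$\cH_{N|M}(\cL(\vec\lambda))=0$. If $\lambda$ is an $(N|M)$-hook, then the
$\lambda$-colored, $0$-framed unknot has non-zero homology.
\end{thmm}

Thus the homology determines both $N$ and $M$. For an uncolored knot $\cK$
there is also a reduced version $\rH_{N|M}(\cK)$. Its Euler characteristic
is the reduced $\gl{N|M}$-invariant, which for $N=M$ is the Alexander
polynomial. We write $\overline P_{N|M}(q,t)$ for its Poincar\'e
polynomial.

\begin{thmm}(\textbf{The symmetry and the comparison})\label{thm-C}
The space $\rH_{N|M}(\cK)$ is a finite-dimensional knot invariant, and
$\rH_{N|0}(\cK)$ is reduced Khovanov--Rozansky homology. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\overline P_{N|M}(q,t)=\overline P_{M|N}(q^{-1}t,t)$.
\item There is a spectral sequence from $\rH_{N+M|0}(\cK)$ to
$\rH_{N|M}(\cK)$.
\item $\dim\rH_{N'|M'}(\cK)\leq\dim\rH_{N|M}(\cK)$ whenever $N'\leq N$ and
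$M'\leq M$.
\end{enumerate}
\end{thmm}

For $N=M=1$, part (b) is an algebraic counterpart of Dowlin's spectral
sequence from Khovanov homology to knot Floer homology \cite{Dow}.

\subsection{The framework}

Queffelec, Rose and Sartori \cite{QR,QRS} compute link homologies by
\emph{annular evaluation}. The annular closure of an $n$-strand braid is a
complex of modules over $\C[x_1,\dots,x_n]\rtimes S_n$, and
$\gl{N}$-homology is the invariant part of its Koszul homology with respect
to $x_1^N,\dots,x_n^N$. To make room for $M$ we pass to the \emph{derived}
annular closure of Gorsky, Hogancamp and Wedrich \cite{GHW}. By Koszul
duality it carries a second set of commuting operators $y_1,\dots,y_n$, see
also Ho and Li \cite{HL}. We take the Koszul homology with respect to
\[
x_1^Ny_1^M,\;\dots,\;x_n^Ny_n^M.
\]

The choice of this monomial is not ours. Koszul differentials of this kind
were proposed in \cite{GORS,GNR}. The closest earlier work is by Oblomkov
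and Rozansky \cite{OR}, who construct an uncolored $\gl{N|M}$-homology
within their matrix factorization theory on Hilbert schemes. On uncolored
HOMFLY--PT homology, Chandler and Gorsky \cite{CG} define operators with
the degrees of the $d_{N|M}$. They do so by applying the
$\mathfrak{sl}_2$-action of Gorsky, Hogancamp and Mellit \cite{GHM} to
Rasmussen's differentials \cite{Ras}. To our knowledge, the colored
theories, Theorem~\ref{thm-B} and the comparison with Khovanov--Rozansky
$\gl{N+M}$-homology are new.

Each of the three theorems rests on one observation.
\begin{enumerate}[label=(\Roman*)]
\item Both Markov isomorphisms of HOMFLY--PT homology are composites of
maps of Soergel complexes, the K\"unneth isomorphism, and a unit or counit
for the unknot. Each of these maps extends to the deformed complex.
\item The closure of a green--red Young symmetrizer satisfies two opposite
dominance conditions, one from its green half and one from its red half.
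By Haiman's theorems, its support on the Hilbert scheme contains a single
monomial ideal.
\item Symmetric polynomials act in the same way on both sides of a Soergel
bimodule. For a knot, this makes the derived closure equivariant for the
shear $y_i\mapsto y_i+x_i$. The hard Lefschetz theorem of \cite{GHM}
promotes the shear to an action of $\SL_2$ on the chain level.
\end{enumerate}

\begin{rem}
Our invariants are defined up to isomorphism, and we do not treat tangles
or cobordisms. Theorem~\ref{thm-C} is proved only for uncolored knots. We
do not identify our homology with the one in \cite{OR}, nor $\rH_{1|1}$
with knot Floer homology. Comparisons with other invariants are understood
up to the choice of a mirror convention.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec-complexes} defines the complexes and collects the facts
about annular closures that we need. Section~\ref{sec-invariance} checks
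the Markov moves, introduces colors and proves Theorem~\ref{thm-A}.
Theorem~\ref{thm-B} is proved in Section~\ref{sec-hook} and
Theorem~\ref{thm-C} in Section~\ref{sec-knots}. The last section uses
nothing from Section~\ref{sec-hook} beyond its first subsection.

\section{The complexes}\label{sec-complexes}

In this section we attach a homology group $\cH_{N|M}(X)$ to every bounded
complex $X$ of Soergel bimodules. We work over $\C$. All complexes have an
internal $q$-degree and a cohomological $t$-degree. Monomials in $q$ and
$t$ denote degrees as well as shifts.

\subsection{Soergel bimodules}

Let $R=R_n=\C[x_1,\dots,x_n]$ with $\deg x_i=q^2$. We denote by $\cC_n$
the dg category of bounded complexes of Soergel bimodules for $S_n$, with
morphisms of all $q$-degrees. Its morphism spaces are free over $R$ on
either side. We write $\otimes_R$ as juxtaposition, and
$\boxtimes\colon\cC_m\times\cC_n\to\cC_{m+n}$ for the external product.

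For a simple reflection $s$ let $B_s=q^{-1}R\otimes_{R^s}R$ and
\[
T_s=(B_s\to q^{-1}R),\qquad T_s^{-1}=(qR\to B_s),
\]
with $B_s$ in $t$-degree zero. Products of these are the Rouquier complexes
$T_\beta$ of braids $\beta$. We write $T_w$ if $\beta$ is the positive lift
of $w\in S_n$. The $T_w$ generate $\cC_n$ under shifts, cones and summands.
For a partition $\mu$ of $n$, let $B_\mu$ be the indecomposable Soergel
bimodule of the longest element of the Young subgroup $S_\mu$, and let
$V_\mu$ be the Specht module, with $V_{(n)}$ trivial.

Let $\Lambda[\xi]$ be the exterior algebra on $\xi_1,\dots,\xi_n$. We write
$\HH(B)$ for the Hochschild homology of a bimodule $B$. We regrade it so
that $\HH(R)=R\otimes\Lambda[\xi]$, where $\xi_i=dx_i$ has $q$-degree zero.
The cohomology of the complex $\HH(X)$, formed termwise, is the triply
graded space $\HHH(X)$. For $X=T_\beta$ it is the HOMFLY--PT homology of
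the closure of $\beta$, up to a shift \cite{Kh}.

\subsection{Derived annular closures}

By a \emph{module category} we mean an $R$-linear dg category $\cN$ on
which $\cC_n$ acts from the left by $R$-linear dg functors. The main
example is $\cN=\cC_n$, with $R$ acting by right multiplication.

\begin{defn}
For $X\in\cC_n$ let $S(X;\cN)$ be the normalized Hochschild complex of
$\cN$, taken over $\C$, with coefficients in the bimodule
$(Z,Z')\mapsto\Hom(Z,XZ')$. Its chains of length $k$ are represented in
\[
\bigoplus_{Z_0,\dots,Z_k}t^{-k}\,\Hom(Z_0,XZ_k)\otimes\Hom(Z_1,Z_0)
\otimes\dots\otimes\Hom(Z_k,Z_{k-1}).
\]
The \emph{derived annular closure} of $X$ is $S(X)=S(X;\cC_n)$.
\end{defn}

Suppose that $\cN$ is linear over a commutative ring $\Gamma$. The shuffle
product makes $S(X;\cN)$ a dg module over the two-sided bar construction of
$\Gamma$, which is a graded commutative dg algebra. Let $[g_1|\dots|g_k]$
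be the operator that shuffles in $g_1,\dots,g_k\in\Gamma$. Let $g'$ and
$g''$ be the actions of $g$ on $\Hom(Z_0,XZ_k)$ through $Z_0$ and through
$Z_k$. Then
\begin{equation}\label{eq-bar}
d[g]=g'-g'',\qquad d[g|g]=(g'+g'')[g]-[g^2].
\end{equation}
Since $x_i'=x_i''$, the operators $\theta_i=[x_i]$ are closed. Hence
$S(X;\cN)$ is a dg module over $\Omega=R\otimes\Lambda[\theta]$, where
$\deg\theta_i=q^2t^{-1}$.

Tensoring on the right makes $H(S(R))$ an algebra and $H(S(X))$ a module
over it. The class of $\mathrm{id}_Y$ acts by the map induced by the
functor $Z\mapsto ZY$. The following results are known.

\begin{thm}(\textbf{Annular evaluation})\label{thm-annular}
Let $B$ be a Soergel bimodule and put $A^0(B)=H^0(S(B))$.
\begin{enumerate}[label=(\alph*)]
\item $H(S(R))\cong\Omega\rtimes S_n$, where $w$ is the class of
$\mathrm{id}_{T_w}$.
\item $H(S(B))$ is a summand of a finite sum of $q$-shifts of
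$\Omega\rtimes S_n$.
\item The graded multiplicity of $V_\mu$ in $A^0(B)\otimes_R\C$ is
$\chi_\mu(B)$, the value of the corresponding Hecke algebra character on
the class of $B$.
\item There is a natural isomorphism
$(A^0(B)\otimes\Lambda[\xi])_{S_n}\cong\HH(B)$. It is compatible with
$\boxtimes$ and linear over $\HH(R^{S_n})$.
\end{enumerate}
\end{thm}

\begin{proof}
The complex $S(X)$ is the morphism complex from $R$ to $X$ in the derived
horizontal trace of $\cC_n$, and (a) and (b) are proved in \cite{GHW}.
Parts (c) and (d) concern only the ordinary horizontal trace, see
\cite{QR,QRS,GW}. We recall the reasons.

Both sides of (c) are trace functions. They agree on the bimodules $B_\nu$,
whose classes span the cocenter of the Hecke algebra.

For (d), note that $\HH$ factors through the horizontal trace. This gives
a natural map $A^0(B)\otimes_{R\rtimes S_n}\HH(R)\to\HH(B)$ with the stated
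compatibilities. It is an isomorphism, because in the horizontal trace $B$
is a summand of a sum of shifts of $R$. Finally, the class of
$\mathrm{id}_{B_s}$ acts on $\HH(R)$ as $1+s$, as one sees after inverting
the root of $s$. So $S_n$ acts on $\HH(R)$ by permutations.
\end{proof}

\subsection{The second set of variables}

\begin{defn}
Let $A(X)=S(X)[z_1,\dots,z_n]$, where $\deg z_i=q^2t^{-2}$ and
$dz_i=\theta_i$. This is a dg module over
$\C[x,y]=\C[x_1,\dots,x_n,y_1,\dots,y_n]$, where
\[
y_i=\partial/\partial z_i,\qquad\deg y_i=q^{-2}t^2.
\]
\end{defn}

The complex $A(X)$ computes $S(X)\otimes^L_\Omega R$. By
Theorem~\ref{thm-annular}(b), the cohomology of $A(B)$ is the free
$R$-module $A^0(B)$, in $t$-degree zero. Truncation is natural in $B$, so
\begin{equation}\label{eq-termwise}
A(X)\simeq A^0(X)\qquad\text{as complexes of $R$-modules,}
\end{equation}
where $A^0$ is applied termwise. For the same reason, the effect on
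\eqref{eq-termwise} of any map that is natural in $B$ can be computed
termwise. The $y_i$ act by zero on $H(A(B))$, but in general not on
$H(A(X))$.

\begin{lem}\label{lem-tau}
For each simple reflection $s$ there is a zigzag $\tau_s$ of natural
quasi-isomorphisms from $A(X)$ to itself that is $s$-semilinear over
$\C[x,y]$. Under \eqref{eq-termwise} it induces the action of $s$ on
$A^0(X)$.
\end{lem}

\begin{proof}
Let $E_s\subset\End(T_s)$ be the dg subalgebra of elements of negative
$t$-degree and of cycles of $t$-degree zero. Since $T_s$ is invertible, the
projection $E_s\to H^0(E_s)=R$ is a quasi-isomorphism. It sends left and
right multiplication by $x_i$ to $x_i$ and $x_{s(i)}$ respectively.

Let $\cN_s$ have the objects of $\cC_n$ and the morphism complexes
$\Hom(Z,Z')\otimes_RE_s$. This is a module category, with $R$ acting by
right multiplication on $T_s$. There are two functors
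\[
\cC_n\longleftarrow\cN_s\longrightarrow\cC_n.
\]
The first is induced by $E_s\to R$ and is $s$-semilinear. The second sends
$Z$ to $ZT_s$ and is $R$-linear. Both are quasi-equivalences and commute
with the left action of $\cC_n$. They give a zigzag through $S(X;\cN_s)$,
which we extend to $A(X)$ by permuting the $z_i$.

The first functor has the section $\phi\mapsto\phi\otimes1$. Hence the map
on $H(S(X))$ is the one induced by $Z\mapsto ZT_s$, which is the action of
$s$.
\end{proof}

\subsection{The homology}

Put $f=x^Ny^M$ and $f_i=f(x_i,y_i)$. Let $\alpha=q^{N-M}t^{M-1}$, and give
$\xi_i$ the degree $t^{-1}\alpha^{-2}$, so that $f_i\xi_i$ has degree $t$.
Consider the Koszul complex
\[
C_f(X)=\Bigl(A(X)\otimes\Lambda[\xi],\ d+\sum_{i=1}^nf_i\xi_i\Bigr).
\]
It has a finite filtration by the degree in $\xi$. The zigzags $\tau_s$
extend to $C_f(X)$ by permuting the $\xi_i$.

Choose a word for each $w\in S_n$, let $\tau_w$ be the corresponding
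product, and put $e=\frac1{n!}\sum_w\tau_w$. On the first page
$H(A(X))\otimes\Lambda[\xi]$ of the spectral sequence, $e$ is the projector
onto the $S_n$-invariants. Therefore $(e^2-e)^{n+1}=0$ on $H(C_f(X))$. We
call the generalized eigenspace of $e$ for the eigenvalue $1$ the
\emph{invariant part}. The projection onto it is a polynomial in $e$, and
so it splits the whole spectral sequence.

\begin{defn}
$\cH_{N|M}(X)$ is the invariant part of $H(C_f(X))$.
\end{defn}

\begin{ex}\label{ex-unknot}
For $n=1$, the complex $C_f(R_1)$ contains the quasi-isomorphic subcomplex
\[
U=\bigl(\C[x,z]\otimes\Lambda[\theta,\xi],\
\theta\partial_z+f(x,\partial_z)\xi\bigr).
\]
Its cohomology is $\xi\,\C[x]/(x^N)$ if $M=0$, and
$\C[x]\otimes\Lambda[\xi]$ if $M>0$. For every $f$, the element $\xi$ is a
cycle, and setting $z=\theta=\xi=0$ defines a chain map $U\to\C[x]$.
\end{ex}

\begin{lem}\label{lem-basic}
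The spaces $\cH_{N|M}(X)$ are finite-dimensional in each bidegree and
homotopy invariant, and cones give long exact sequences. Moreover:
\begin{enumerate}[label=(\alph*)]
\item There is a spectral sequence from $\HHH(X)$ to $\cH_{N|M}(X)$, with
first differential $d_{N|M}=\sum_ix_i^Ny_i^M\xi_i$.
\item $\cH_{N|M}(XX')\cong\cH_{N|M}(X'X)$.
\item $\cH_{N|M}(X\boxtimes R_1)\cong\cH_{N|M}(X)\otimes H(U)$.
\item $\cH_{N|0}(X)$ is the cohomology of the complex obtained by applying
the Khovanov--Rozansky $\gl{N}$-state space functor to the terms of $X$.
\end{enumerate}
The isomorphisms in (b) and (c) come with isomorphisms of spectral
sequences.
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq-termwise}, Lemma~\ref{lem-tau} and
Theorem~\ref{thm-annular}(d). It implies the finiteness. The other claims
in the first sentence hold because $C_f$ is a dg functor and the $\tau_s$
are natural.

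\textbf{(b)}: Form the cyclic bar complex of $\cN$ with two coefficient
bimodules, $\Hom(-,X-)$ and $\Hom(-,X'-)$, separated by two bar segments.
Let $\theta_i$ shuffle $x_i$ into both segments. Collapsing one segment or
the other gives $\Omega$-linear maps to $S(XX';\cN)$ and $S(X'X;\cN)$. They
are quasi-isomorphisms by the Yoneda lemma. They are natural in $\cN$, and
therefore commute with the $\tau_s$.

\textbf{(c)}: The functor $-\boxtimes R_1$ induces
$S(X)\to S(X\boxtimes R_1)$. Extending linearly in the variables with index
$n+1$ gives a natural, filtered chain map
\begin{equation}\label{eq-kunneth}
C_f(X)\otimes U\longrightarrow C_f(X\boxtimes R_1).
\end{equation}
Restrict it to the invariant part for $S_n$ and project to the invariant
part for $S_{n+1}$. By Theorem~\ref{thm-annular}(d), the resulting map on
first pages is induced by the K\"unneth isomorphism
$\HH(X)\otimes\HH(R_1)\to\HH(X\boxtimes R_1)$.

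\textbf{(d)}: Since $A^0(B)$ is free over $R$, the cohomology of
$C_{x^N}(B)$ is concentrated in a single $t$-degree. Hence $\cH_{N|0}(X)$
can be computed termwise. By Theorem~\ref{thm-annular}(d), $\cH_{N|0}(B)$
is the homology of $\HH(B)$ with respect to multiplication by
$\sum_ix_i^Ndx_i$. This is the $\gl{N}$-state space of the closure of $B$,
see \cite{KR,Ras,QRS}.
\end{proof}

\section{Proof of invariance}\label{sec-invariance}

We now prove Theorem~\ref{thm-A}. To handle colors, we need the Markov
moves for arbitrary complexes.

\subsection{The Markov moves}

\begin{prop}(\textbf{Stabilization})\label{prop-markov}
For $X\in\cC_n$ and $s=(n,n+1)$ we have
\begin{align*}
\cH_{N|M}((X\boxtimes R_1)T_s)&\cong q^{-1}\alpha^{-2}\,\cH_{N|M}(X),\\
\cH_{N|M}((X\boxtimes R_1)T_s^{-1})&\cong q^{-1}\,\cH_{N|M}(X).
\end{align*}
These come with isomorphisms of spectral sequences, which on first pages do
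not depend on $N$ and $M$.
\end{prop}

\begin{proof}
Write $X^+=X\boxtimes R_1$ and $\rho=x_n-x_{n+1}$. We first recall the
computation for $\HHH$, see \cite{Kh,Ras}, and we suppress $q$-shifts.

Let $Y$ be $R_{n+1}$ or $B_s$, and consider the difference of the left and
right actions of $x_{n+1}$ on $Y$. Its kernel and its cokernel are both
isomorphic to $R_{n+1}$. Up to non-zero scalars, the map $B_s\to R_{n+1}$
is $\rho$ on kernels and $1$ on cokernels. The map $R_{n+1}\to B_s$ is $1$
on kernels and $\rho$ on cokernels. We obtain sequences of complexes
\begin{equation}\label{eq-ses}
0\to\HH(X)[x_{n+1}]\,\xi_{n+1}\to\HH(X^+Y)\to\HH(X)[x_{n+1}]\to0.
\end{equation}
They are exact for $Y=R_{n+1}$. They are exact for $Y=B_s$ as well: by
naturality the connecting map is killed by $\rho$, and $\rho$ acts
injectively.

\textbf{The positive move.} Consider the filtered chain map
\[
C_f(X)\xrightarrow{\;-\otimes\xi\;}C_f(X)\otimes U\longrightarrow
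C_f(X^+)\longrightarrow C_f(X^+T_s).
\]
The middle arrow is \eqref{eq-kunneth}, and the last one is induced by the
subcomplex $q^{-1}tR_{n+1}$ of $T_s$. Pass to invariant parts as in
Lemma~\ref{lem-basic}(c). In $\HH(X^+T_s)$, the right-hand terms of
\eqref{eq-ses} form an acyclic complex. The left-hand terms form the cone
of $\rho$ on $\HH(X)[x_{n+1}]\,\xi_{n+1}$. On first pages our map is
induced by the inclusion of $\HH(X)\,\xi_{n+1}$ into this cone, which is a
quasi-isomorphism.

\textbf{The negative move.} The composite $R_{n+1}\to B_s\to R_{n+1}$ is a
non-zero multiple of $\rho$. So there is a chain map
$T_s^{-1}\to\Cone(\rho)$ in $\cC_{n+1}$. Consider the filtered chain maps
\[
C_f(X^+T_s^{-1})\to C_f(X^+\Cone(\rho))\leftarrow
\Cone\bigl(\rho\text{ on }C_f(X)\otimes U\bigr)\to C_f(X).
\]
In the third term, $x_n$ means right multiplication on $X$. The last arrow
is $U\to\C[x_{n+1}]$ from Example~\ref{ex-unknot}, followed by
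$x_{n+1}\mapsto x_n$. The middle arrow is induced by \eqref{eq-kunneth},
and it is invertible on invariant parts.

In $\HH(X^+T_s^{-1})$ it is the left-hand terms of \eqref{eq-ses} that form
an acyclic complex. On first pages our composite is induced by the
projection to the cone of $\rho$ on $\HH(X)[x_{n+1}]$, followed by the
projection to its cokernel $\HH(X)$. This is a quasi-isomorphism.

In both cases the filtrations are finite, so the maps are isomorphisms on
all later pages and on the abutments. The shifts are the degrees of
$\xi_{n+1}\in\HH(q^{-1}tR_{n+1})$ and of $1\otimes1\in B_s$.
\end{proof}

\subsection{Green and red patterns}

A \emph{pattern} is an object of some $\cC_k$. The green clasps of
\cite{TVW} lift, up to scalars, to the bimodules $B_{(k)}$. For the red
clasps we use Hogancamp's bounded complexes $K_l\in\cC_l$ from \cite{Hog},
with $K_1=R_1$. They satisfy $K_lB_s\simeq0\simeq B_sK_l$ for all $s$, and
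the class of $K_l$ is a non-zero multiple of the red clasp.

\begin{defn}(\textbf{Young patterns})
Let $\lambda$ be a Young diagram and put
$K_\lambda=K_{\lambda_1}\boxtimes K_{\lambda_2}\boxtimes\cdots$. Let $w$ be
the permutation that takes the row reading tableau of $\lambda$ to the
column reading tableau. We define
\[
X_\lambda=B_{\lambda^{\mathrm T}}\,T_w\,K_\lambda\,T_w^{-1}.
\]
\end{defn}

The class of $X_\lambda$ is a non-zero multiple of the Gyoja--Aiston
idempotent of \cite[Section 2.5]{TVW}. In our labeling of characters,
$\chi_{\lambda^{\mathrm T}}(X_\lambda)\neq0$.

\begin{defn}\label{defn-link}
Let $\cL$ be a framed, oriented link with a pattern $X_c\in\cC_{k_c}$ for
each component $c$. Present $\cL$ as a braid closure and replace $c$ by
$k_c$ parallel strands, adding full twists to realize the framing. Suppose
that the resulting braid has $n$ strands and writhe $\epsilon$. Insert each
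$X_c$ once into the cable of $c$, to obtain $X\in\cC_n$. Then
\[
\cH_{N|M}(\cL)=q^n\alpha^{n+\epsilon}\,\cH_{N|M}(X).
\]
We write $\cH_{N|M}(\cL(\vec\lambda))$ if the patterns are Young patterns.
The colored HOMFLY--PT homology is defined in the same way from $\HHH(X)$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
We prove invariance for arbitrary patterns. Any complex of Soergel
bimodules slides through a cabled crossing, up to homotopy equivalence
\cite{LMRSW,SW}. Together with Lemma~\ref{lem-basic}(b), this shows that
the positions of the patterns and of the full twists do not matter. It also
gives invariance under braid relations and conjugation.

It remains to consider a stabilization on a component with $k$ parallel
strands. Move the patterns away from the new crossing. Its cable can be
removed by braid relations, conjugations and $k$ destabilizations,
outermost strand first. What is left is a full twist on $k$ strands, which
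accounts for the change of blackboard framing. By
Proposition~\ref{prop-markov}, none of these steps changes the normalized
homology or the spectral sequence.

Parts (b) and (c) of the theorem follow from Lemma~\ref{lem-basic}(a) and
(d). The $d_{N|M}$ anticommute because the $x_i$ and $y_i$ commute.

By (b), the Euler characteristic is that of $\HHH(X)$ with $\xi$
specialized to $-q^{2(M-N)}$. Up to the stated factors, this is the colored
HOMFLY--PT polynomial at $a=q^{N-M}$. It equals the $\gl{N|M}$-invariant by
\cite[Section 5]{TVW}.
\end{proof}

\begin{rem}
Patterns that are only bounded above, such as the projectors of \cite{EH},
may be used as well. Indeed, by Lemma~\ref{lem-basic}(a), each bidegree
depends only on a finite truncation of the patterns.
\end{rem}

\section{The not-a-hook relation}\label{sec-hook}

To prove Theorem~\ref{thm-B} we move $A(X)$ to the Hilbert scheme. This
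requires a strict action of the symmetric group.

\subsection{Lifting the symmetric group action}

\begin{lem}\label{lem-lift}
Let $D$ be a bigraded algebra with an action of $S_n$. Let $P$ be a dg
$D$-module whose degree zero endomorphisms in the derived category form a
finite-dimensional space. Suppose that $\tau_s\colon P\to s^*P$ are
isomorphisms in the derived category which define an action of $S_n$ on
$H(P)$. Then $P$ lifts to a dg module over $D\rtimes S_n$. The element $w$
acts by an element of the algebra generated by the $\tau_s$, congruent to
$\tau_w$ modulo a nilpotent ideal.
\end{lem}

\begin{proof}
Assume $P\neq0$. The $\tau_s$ generate a finite-dimensional $S_n$-graded
subalgebra $Q$ of
\[
\bigoplus_w\Hom(P,w^*P)=\End\bigl((D\rtimes S_n)\otimes_DP\bigr).
\]
Let $J_w\subset Q_w$ consist of the maps that vanish on cohomology. The
ideal $J_1\subset Q_1$ contains no non-zero idempotent. Hence it is
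nilpotent, and so is $J=\bigoplus_wJ_w$.

The union of the sets $\tau_w+J_w$ is an extension of $S_n$ by the
unipotent group $1+J_1$. In characteristic zero such an extension has a
splitting $w\mapsto\sigma_w$. The image of the idempotent
$\frac1{n!}\sum_w\sigma_w$ on the induced module is the required lift.
\end{proof}

The lemma applies to $A(X)$ over $\C[x,y]$, since its cohomology is
finitely generated. Put $W=\C[x,y]\rtimes S_n$, and let $P$ be a lift of
$A(X)$ to $W$. The operator $e$ is congruent to the symmetrizer modulo a
nilpotent ideal. So their generalized eigenspaces have the same graded
dimensions, and
\begin{equation}\label{eq-strict}
\cH_{N|M}(X)\cong
H\Bigl((P\otimes\Lambda[\xi])^{S_n},\ d+\sum_if_i\xi_i\Bigr).
\end{equation}

\subsection{Two dominance conditions}

\begin{defn}
Let $P$ be a dg $W$-module whose cohomology is finitely generated over $R$.
We say that $P$ is \emph{of shape $\nu$} if the following hold.
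\begin{itemize}
\item[(g)] The cohomology of $P\otimes^L_R\C$ contains only $V_\kappa$ with
$\kappa\geq\nu$.
\item[(r)] The cohomology of $\RHom_{\C[y]}(\C,P)$ contains only $V_\kappa$
with $\kappa\leq\nu$.
\end{itemize}
Here $\leq$ is the dominance order.
\end{defn}

\begin{lem}\label{lem-shape}
Let $\lambda$ have $n$ boxes and put $\nu=\lambda^{\mathrm T}$. For every
$Y\in\cC_n$, the lift $P$ of $A(X_\lambda Y)$ is of shape $\nu$.
\end{lem}

\begin{proof}
\textbf{(g)}: Each term of $X_\lambda Y$ has the form $B_\nu B$. The class
of $B_\nu$ kills the Hecke algebra module for $\kappa$ unless
$\kappa\geq\nu$. Now use Theorem~\ref{thm-annular}(c) and
\eqref{eq-termwise}.

\textbf{(r)}: Let $\kappa\not\leq\nu$. We claim that
$K_\lambda ZB_\kappa\simeq0$ for all $Z\in\cC_n$. It suffices to treat
$Z=T_w$. Since $K_\lambda$ and $B_\kappa$ absorb the crossings of their
Young subgroups up to shifts, we may assume that $w$ is minimal in
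$S_\lambda wS_\kappa$.

By the Gale--Ryser theorem, the group $S_\lambda\cap wS_\kappa w^{-1}$ is
non-trivial. By minimality it is a standard parabolic subgroup, and it
contains $s=ws'w^{-1}$ for simple reflections $s\in S_\lambda$ and
$s'\in S_\kappa$. Then
$K_\lambda T_wB_{s'}\simeq K_\lambda B_sT_w\simeq0$. The claim follows,
because a shift of $B_\kappa$ is a summand of $B_{s'}B_\kappa$.

The Koszul complex of the $\partial/\partial z_i$ on $\C[z]$ has cohomology
$\C$. Hence the cohomology of $\RHom_{\C[y]}(\C,P)$ is
$H(S(X_\lambda Y))$. The element $\sum_{w\in S_\kappa}w$ is the class of
$\mathrm{id}_{B_\kappa}$. So its action factors through the Hochschild
complex of the full subcategory on the objects $ZB_\kappa$. By the claim,
the coefficient bimodule is acyclic there. Thus there are no
$S_\kappa$-invariants, and $V_\kappa$ does not occur.
\end{proof}

\begin{lem}\label{lem-orth}
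If $P$ is of shape $\nu$, $P'$ is of shape $\mu$ and $\RHom_W(P,P')\neq0$,
then $\nu\leq\mu$.
\end{lem}

\begin{proof}
Regard $R\otimes V_\kappa$ as a $W$-module with $y_i=0$. For every dg
$W$-module $P''$ we have
\begin{equation}\label{eq-adj}
\RHom_W(R\otimes V_\kappa,P'')
=\Hom_{S_n}\bigl(V_\kappa,\RHom_{\C[y]}(\C,P'')\bigr).
\end{equation}
By (r) for $P'$, it suffices to show that $P$ is an iterated extension of
shifts of modules $R\otimes V_\kappa$ with $\kappa\geq\nu$.

Let $j$ be the top $t$-degree of $H(P)$. The complex $\RHom_{\C[y]}(\C,P)$
is a Koszul complex on $P$ with odd variables of $t$-degree $-1$. So its
cohomology in degree $j$ is $H^j(P)$. By \eqref{eq-adj}, each homogeneous
copy of $V_\kappa$ in $H^j(P)\otimes_R\C=H^j(P\otimes^L_R\C)$ is hit by a
morphism from a shift of $R\otimes V_\kappa$ to $P$. Passing to the cone
removes this copy from the finite-dimensional space $H(P\otimes_R^L\C)$. We
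conclude by induction and Nakayama's lemma.
\end{proof}

\subsection{Passing to the Hilbert scheme}

Let $\Hilb$ be the Hilbert scheme of $n$ points in the plane, with
tautological bundle $\cT$ and Procesi bundle $\cP$. The bigrading defines
an action of a two-dimensional torus. Its fixed points are the monomial
ideals $I_\mu$, where $x^iy^j\notin I_\mu$ if and only if $i<\mu_{j+1}$.
Every non-empty, closed, invariant subset contains a fixed point. Each
$I_\mu$ has an invariant affine open neighborhood. We use the following
theorems of Haiman \cite{Hai1,Hai2,Hai3}, the first of which relies on
\cite{BKR}.
\begin{enumerate}[label=(H\arabic*)]
\item $\cP$ is a bundle of algebras whose fibers are regular
representations of $S_n$. The functor $R\Gamma(\cP\otimes-)$ is an
equivalence from the derived category of $\Hilb$ to that of $W$. It sends
$\cP^\vee$ to the free module $W$.
\item The map $\cT\to(\cP\otimes\Lambda^1[\xi])^{S_n}$ given by
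$g\mapsto\sum_ig(x_i,y_i)\xi_i$ extends to an algebra map
$\Lambda\cT\to(\cP\otimes\Lambda[\xi])^{S_n}$, which is an isomorphism in
top degree.
\item Let $R_\mu$ be the fiber of $\cP$ at $I_\mu$. Then
$\mathrm{Tor}^{\C[x]}(R_\mu,\C)$ contains only $V_\kappa$ with
$\kappa\geq\mu$, and $\mathrm{Tor}^{\C[y]}(R_\mu,\C)$ contains only
$V_\kappa$ with $\kappa\geq\mu^{\mathrm T}$.
\end{enumerate}
The map in (H2) is injective on fibers, and hence an isomorphism by
comparing ranks, cf.\ \cite{Krug}. Passing from $\mathrm{Tor}$ to
$\mathrm{Ext}$ twists by the sign character. So (H3) says that $R_\mu$ is
of shape $\mu$.

\begin{prop}\label{prop-support}
Let $P$ be of shape $\nu$, with $H(P)\neq0$. The complex on the right of
\eqref{eq-strict} is acyclic if and only if $f\notin I_\nu$.
\end{prop}

\begin{proof}
The algebra $W$ has finite global dimension. So we may take $P$ to be a
finite iterated extension of finitely generated, bigraded, projective
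modules. Then $\cE=\cP^\vee\otimes_WP$ is an equivariant vector bundle with
a homogeneous differential, and $P=\Gamma(\cP\otimes\cE)$. The bundle
$\cP\otimes\cE$ has no higher cohomology.

Let $\Sigma$ be the support of the cohomology sheaf of $\cE$. It is closed,
invariant and non-empty. As $\Hilb$ is smooth, $\Sigma$ is also the set of
points at which the fiber of $\cE$ is not acyclic.

Suppose that $I_\mu\in\Sigma$. The dual of the fiber at $I_\mu$ is
$\RHom_W(P,R_\mu)$, which is therefore non-zero. By Serre duality on
$\C^{2n}$, whose volume form is $S_n$-invariant, $\RHom_W(R_\mu,P)$ is
non-zero too. Lemma~\ref{lem-orth} gives $\mu=\nu$. So $I_\nu$ is the only
fixed point of $\Sigma$. Consequently $\Sigma$ lies in the invariant affine
neighborhood of $I_\nu$, and $\Sigma$ is affine.

By (H2), the complex in \eqref{eq-strict} is the complex of global sections
of
\[
\cE_f=(\Lambda\cT\otimes\cE,\ d+f\wedge-).
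\]
The underlying bundle has no higher cohomology. Neither has the cohomology
sheaf of $\cE_f$, since it is supported on $\Sigma$. Hence our complex is
acyclic if and only if this sheaf vanishes.

The section $f$ of $\cT$ vanishes exactly at the ideals containing $f$, and
$\cE_f$ is locally contractible elsewhere. If $f\notin I_\nu$, then the
support of the cohomology of $\cE_f$ contains no fixed point, and so it is
empty. If $f\in I_\nu$, then the fiber of $\cE_f$ at $I_\nu$ is a sum of
shifts of the fiber of $\cE$, which is not acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Let $\nu=\lambda^{\mathrm T}$. We have $x^Ny^M\in I_\nu$ if and only if
$\lambda$ is an $(N|M)$-hook. Since $\chi_\nu(X_\lambda)\neq0$, the complex
$A(X_\lambda)$ is not acyclic. The claim about the unknot now follows from
Lemma~\ref{lem-shape} and Proposition~\ref{prop-support}.

Call $X\in\cC_n$ \emph{negligible} if $\cH_{N|M}(XY)=0$ for all
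$Y\in\cC_n$. The same two results show that $X_\lambda$ is negligible if
$\lambda$ is not an $(N|M)$-hook. After a conjugation, we may assume that
this pattern sits on the first cable of the link. So it remains to show
that $X\boxtimes R_1$ is negligible whenever $X$ is.

It suffices to test against $Y=T_w$ with $w\in S_{n+1}$. For $w\in S_n$ use
Lemma~\ref{lem-basic}(c). Otherwise $T_w\simeq T_{w'}T_sT_{w''}$ with
$s=(n,n+1)$ and $w',w''\in S_n$. By Lemma~\ref{lem-basic}(b) and
Proposition~\ref{prop-markov}, the homology in question is a shift of
$\cH_{N|M}(XT_{w'}T_{w''})=0$.
\end{proof}

\section{The symmetry for knots}\label{sec-knots}

We finally prove Theorem~\ref{thm-C}. Throughout this section, $\beta$ is
an $n$-strand braid of writhe $\epsilon$ whose closure is a knot $\cK$.

We split off the center of mass. Let $\bar R=R/(\sum x_i)$, and define
$\bar A(X)$ as before from Soergel bimodules over $\bar R$, imposing
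$\sum z_i=0$. It is a dg $\C[x,y]$-module, where now
$y_i=\partial/\partial z_i-\frac1n\sum_j\partial/\partial z_j$. The
K\"unneth formula gives
\begin{equation}\label{eq-mass}
A(T_\beta)\simeq\bar A(T_\beta)\otimes\C[p],\qquad p=\textstyle\sum_ix_i,
\end{equation}
compatibly with the $\tau_s$, and with $\sum y_i$ acting as zero.

\subsection{A Lefschetz operator}

Denote left and right multiplication by $x_i$ on a bimodule by $\ell_i$ and
$r_i$. On Soergel bimodules they define an action of
$\Gamma=\bar R\otimes_{\bar R^{S_n}}\bar R$. Following \cite{GHM}, let
$D_w$ be the free graded commutative dg $\Gamma$-algebra on elements $h_i$
of degree $q^2t^{-1}$ with $\sum h_i=0$, and an element $u$ of degree
$q^4t^{-2}$, where
\[
dh_i=\ell_i-r_{w(i)},\qquad du=\sum_i(\ell_i+r_{w(i)})h_i.
\]
Each Rouquier complex $T_\gamma$ is a dg module over $D_w$, with $w$ the
permutation of $\gamma$, see \cite{GHM}. We write $h_i^\gamma$ and
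$u^\gamma$ for the operators.

\begin{defn}
A \emph{closing functor} is a linear functor $G$ from Soergel bimodules
over $\bar R$ to complexes, with a natural action of $D=D_1$ in which the
roles of $\ell_i$ and $r_i$ are exchanged. Thus $dh_i=r_i-\ell_i$ and
$du=\sum_i(r_i+\ell_i)h_i$ on $G(B)$.
\end{defn}

For example, $G_\gamma(B)=\Hom(\bar R,BT_\gamma)$ is a closing functor for
each pure braid $\gamma$.

Let $G$ be a closing functor, and let $w$ be the permutation of $\beta$. On
the total complex $G(T_\beta)$ put
\[
\hat h_i=h_i^\beta+h_{w(i)},\qquad
\hat u=u^\beta+u+\sum_ih_i^\beta h_{w(i)}.
\]
Then $d\hat h_i=\ell_i-\ell_{w(i)}$ and
$d\hat u=\sum_i(\ell_i+\ell_{w(i)})\hat h_i$. Since $w$ is an $n$-cycle,
the Koszul algebra on the $\ell_i$ and $\hat h_i$ has cohomology $\C$.
Hence it contains a unique quadratic expression $\omega$ in the $\hat h_i$
with $d\omega=d\hat u$. We obtain a chain map
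\[
F=\hat u-\omega,\qquad\deg F=q^4t^{-2}.
\]
We call $G(T_\beta)$ \emph{Lefschetz} if its cohomology is
finite-dimensional and, for all $j\geq0$, the map $F^j$ is an isomorphism
from the part of $q$-degree $1-n-2j$ to the part of $q$-degree $1-n+2j$.

\begin{thm}(\textbf{Hard Lefschetz}, \cite{GHM})\label{thm-GHM}
For every pure braid $\gamma$, the complex $G_\gamma(T_\beta)$ is
Lefschetz.
\end{thm}

Indeed, its cohomology is an extreme Hochschild degree of the reduced
HOMFLY--PT homology of the closure of $\beta\gamma$, and $F$ is the
operator $\overline F_2$ of \cite{GHM}. The center of symmetry is $1-n$
because both Markov moves shift the $q$-degree of $\HHH$ by $-1$.

We now transport this theorem to $\bar A$. The next lemma adapts the
uniqueness of the action on Rouquier complexes from \cite{GHM}.

\begin{lem}\label{lem-unique}
Let $G$ be a closing functor whose underlying functor is quasi-isomorphic
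to $G_\gamma$ for a pure braid $\gamma$. Then $G(T_\beta)$ is Lefschetz.
\end{lem}

\begin{proof}
The functor $G_\gamma$ is a bounded complex of representable functors. So
the complex $E=\Hom(G_\gamma,G)$ of natural transformations has the
cohomology of $\End(T_\gamma)$, namely $\bar R$ in $t$-degree zero. It is a
dg module over the non-positively graded algebra $D\otimes_\Gamma D$.
Therefore it is quasi-isomorphic, as a dg module, to $\bar R=H^0(D)$.

Let $\tilde D\to D$ be the bar resolution over $\Gamma$. The map
$D\to H^0(D)$ lifts to a bimodule map $\tilde D\to E$ that sends
$1\otimes1$ to a representative of the given quasi-isomorphism. By
adjunction we obtain quasi-isomorphisms of closing functors
\[
G_\gamma\longleftarrow\tilde D\otimes_DG_\gamma\longrightarrow G.
\]
They commute with $F$, so Theorem~\ref{thm-GHM} applies.
\end{proof}

\begin{prop}\label{prop-lefschetz}
$\bar A$ is a closing functor, and $\bar A(T_\beta)$ is Lefschetz. The
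operator $F$ commutes with the zigzags $\tau_s$ and satisfies
\[
[F,x_i]=0,\qquad[F,y_i]=2x_i.
\]
\end{prop}

\begin{proof}
The category whose Hochschild complex we take is linear over $\Gamma$. Let
$v_i\in\Gamma$ be left multiplication on the objects $Z$, and recall that
$x_i$ is right multiplication. Then $\sum v_i^2=\sum x_i^2$. On the
coefficients $\Hom(Z_0,BZ_k)$ we have $v_i'=\ell_i$ and $v_i''=r_i$. By
\eqref{eq-bar}, the operators
\[
h_i=-[v_i],\qquad u=\sum_i\bigl([x_i|x_i]-[v_i|v_i]-2x_iz_i\bigr)
\]
make $\bar A$ a closing functor. The commutators with $x_i$ and $y_i$ can
be read off from these formulas. The same formulas apply to the categories
$\cN_s$, and they are symmetric in the pairs $(x_i,z_i)$. So $F$ commutes
with $\tau_s$.

For the Lefschetz property we may, by Morita invariance, let the objects
$Z$ run over Soergel bimodules only. Put $\nabla_w=T_{w^{-1}}^{-1}$. We use
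the cellular structure of Soergel bimodules \cite{EW,LW}. The complexes
$\Hom(T_w,Z)$ and $\Hom(Z,\nabla_w)$ have cohomology only in $t$-degree
zero, and this cohomology is free over $\bar R$. Moreover, a total order
refining the Bruhat order gives a chain of two-sided ideals in the category
of Soergel bimodules, with subquotients
\[
(Z,Z')\mapsto H^0\Hom(T_w,Z')\otimes_{\bar R}H^0\Hom(Z,\nabla_w),
\qquad w\in S_n.
\]

Through the adjunction $\Hom(Z,BZ')\cong\Hom(B^\vee Z,Z')$, this chain
filters our coefficient bimodule, naturally in $B$. The subquotients are
\[
H^0\Hom(T_w,Z')\otimes_{\bar R}H^0\Hom(Z,B\nabla_w).
\]
Thus $\bar A$ has a finite filtration by closing functors, with
subquotients $\bar A_w$.

For any $\bar R$-linear coefficient bimodule, setting $z=0$ maps the
Hochschild complex over $\C$, with the $z_i$ adjoined, quasi-isomorphically
to the Hochschild complex over $\bar R$. To see this, resolve by free
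$\bar R$-linear bimodules. For those, the homology over $\C$ is the
homology over $\bar R$ tensored with the exterior algebra on the
$\theta_i$.

For the subquotient above, the Hochschild complex over $\bar R$ is a
two-sided bar construction. The Yoneda lemma therefore gives natural
quasi-isomorphisms
\[
\bar A_w(B)\simeq\Hom(T_w,B\nabla_w)\simeq\Hom(\bar R,B\nabla_wT_w^{-1}).
\]
Here $\nabla_wT_w^{-1}$ is the Rouquier complex of a pure braid. By
Lemma~\ref{lem-unique}, each $\bar A_w(T_\beta)$ is Lefschetz. By the five
lemma, so is $\bar A(T_\beta)$.
\end{proof}

\subsection{The action of $\SL_2$}

We say that an element of $\bar A(T_\beta)$ of degree $q^{1-n+2j}t^k$ has
\emph{weight} $j$ and \emph{$\delta$-degree} $j+k$. The operators $x_i$,
$y_i$, $F$ and $d$ have weights $1,-1,2,0$ and $\delta$-degrees $1,1,0,1$.
Let $\SL_2$ act on $\C[x,y]$ by the standard representation on each pair
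$(x_i,y_i)$.

\begin{prop}(\textbf{Equivariance})\label{prop-sl2}
The module $\bar A(T_\beta)$ has a lift $P$ to $W$ that carries a
compatible action of $\SL_2$. This action commutes with $d$ and $S_n$,
preserves the $\delta$-degree, and induces the weight grading.
\end{prop}

\begin{proof}
The $x_i$, $y_i$ and $F$ define an action of the enveloping algebra of a
finite-dimensional Lie algebra on $\bar A(T_\beta)$. Since the cohomology
is finite-dimensional, Lemma~\ref{lem-lift} applies over this algebra. We
obtain a lift $P_0$ on which $F$ commutes with $S_n$. By
Proposition~\ref{prop-lefschetz}, $F$ and the weight grading extend to an
action of $\SL_2$ on $H(P_0)$.

We now induce from the Borel subgroup. Let $O=\C[\SL_2]$. Define $F$ and
the weight on $O\otimes P_0$ diagonally, using right translation on $O$.
Let $P$ be the mapping fiber of
\[
F\colon(O\otimes P_0)_{\text{weight }0}\longrightarrow
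(O\otimes P_0)_{\text{weight }2}.
\]
It is an $S_n$-equivariant dg module over $(O\otimes\C[x,y])^{\SL_2}$, and
evaluation at $1\in\SL_2$ identifies this ring with $\C[x,y]$. Left
translation gives a compatible action of $\SL_2$ on $P$, which we use to
define the weight grading of $P$.

Evaluation at $1$ is a bigraded map $P\to P_0$ of dg $W$-modules. On a
rational $\SL_2$-module, the raising operator from weight $0$ to weight $2$
is surjective, and its kernel is the space of invariants. Hence
$H(P)=(O\otimes H(P_0))^{\SL_2}$, and evaluation maps this isomorphically
onto $H(P_0)$.
\end{proof}

\subsection{Reduced homology}

For any polynomial $g$ in two variables, put $g_i=g(x_i,y_i)$ and
\[
\tilde C_g=(P\otimes\Lambda[\xi])^{S_n},\qquad
\bar C_g=\bigl(P\otimes\Lambda[\xi]/(\textstyle\sum_i\xi_i)\bigr)^{S_n},
\]
both with the differential $d+\sum_ig_i\xi_i$. These complexes are
$\Z/2$-graded, and they are bigraded if $g$ is a monomial. By
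Theorem~\ref{thm-annular}(d), $H(\bar C_0)$ is reduced HOMFLY--PT homology.

\begin{defn}
With $f=x^Ny^M$ as before, the \emph{reduced $\gl{N|M}$-homology} is
\[
\rH_{N|M}(\cK)=q^{n-1}\alpha^{n-1+\epsilon}\,H(\bar C_f).
\]
\end{defn}

The term $\sum_ig_i\xi_i$ raises the degree in $\xi$, so homological
perturbation applies. It gives a finite-dimensional model
\begin{equation}\label{eq-model}
\bar C_g\simeq\bigl(H(\bar C_0),\ \partial_g\bigr),\qquad
\partial_g=\sum_{j=1}^{n}\partial^{(j)}(g,\dots,g),
\end{equation}
where the $\partial^{(j)}$ are multilinear and homogeneous. The same holds
for $\tilde C_g$.

\begin{lem}\label{lem-double}
$H(\tilde C_f)\cong H(\bar C_f)\oplus t^{-1}\alpha^{-2}H(\bar C_f)$.
\end{lem}

\begin{proof}
Splitting off the invariant variable $\sum_i\xi_i$ shows that $\tilde C_f$
is a shifted cone of multiplication by $\sum_if_i$ on $\bar C_f$. So it
suffices to prove that $\sum_if_i$ acts as zero on $P$ in the derived
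category of $W$.

Let $k=N+M$. On $\bar A(T_\beta)$, the element $\sum_ix_i^k$ acts as
$\sum_i\ell_i^k$. This is a boundary in the Koszul algebra on the $\ell_i$
and $\hat h_i$, whose action commutes with $\C[x,y]$. So $\sum_ix_i^k$ acts
as zero in the derived category of $\C[x,y]$. By averaging, it acts as zero
in the derived category of $W$.

By Proposition~\ref{prop-sl2}, the annihilator of $P$ in $\C[x,y]^{S_n}$ is
stable under $\SL_2$. The $\SL_2$-module generated by $\sum_ix_i^k$
contains $\sum_if_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
\textbf{Invariance.} Finite-dimensionality follows from \eqref{eq-model}.
By \eqref{eq-mass} and \eqref{eq-strict} we have
$H(\tilde C_f)\cong\cH_{N|M}(T_\beta\Cone(p))$.

The homotopies $h_i^\beta$ and $h_i$ also exist over $R$. They show that
all $\ell_i$ and $r_i$ induce the same map on $\cH_{N|M}(T_\beta)$. By the
long exact sequence, we may therefore replace $\Cone(p)$ by $\Cone(x_1)$
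without changing graded dimensions. Thus, after normalization,
$H(\tilde C_f)$ is the homology of $\cK$ with the pattern
$\Cone(x_1)\in\cC_1$. This is an invariant by
Section~\ref{sec-invariance}. By Lemma~\ref{lem-double}, so is
$\rH_{N|M}(\cK)$.

\textbf{The case $M=0$.} By Lemma~\ref{lem-basic}(d), $H(\tilde C_{x^N})$
is the homology of the cone of the base point action $x$ on the
Khovanov--Rozansky complex. This complex is $C/x^NC$ for a complex $C$ of
free $\C[x]$-modules, namely the equivariant complex for
$\C[x,c]/(x^N-c)$ from \cite{Kra}. Hence the homology of the cone is
$H(C/xC)\otimes\mathrm{Tor}^{\C[x]}(\C[x]/x^N,\C)$. The first factor is
reduced Khovanov--Rozansky homology, and the second one cancels against the
doubling in Lemma~\ref{lem-double}.

\textbf{(a)}: The Weyl element of $\SL_2$ acts on $P$. It exchanges $x_i$
and $y_i$ up to sign, reverses weights and preserves the $\delta$-degree.
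So it identifies $\bar C_{x^Ny^M}$ with $\bar C_{\pm x^My^N}$, and the sign
is removed by rescaling the $\xi_i$. On normalized degrees this is the
substitution $q\mapsto q^{-1}t$. That substitution also exchanges the
monomials $\alpha$ for $N|M$ and for $M|N$.

\textbf{(b)}: The polynomials $f$ and $g=x^N(x+y)^M$ lie in the same
$\SL_2$-orbit, so $H(\bar C_f)\cong H(\bar C_g)$. Give the model
\eqref{eq-model} the bigrading that belongs to $x^{N+M}$. All other
monomials of $g$ have smaller $q$-degree. Hence $\partial_g$ is
$\partial_{x^{N+M}}$ plus terms that lower the $q$-degree. The finite
filtration by $q$-degree gives the spectral sequence.

\textbf{(c)}: Put $f'=x^{N'}y^{M'}$ and $g=(x+c)^{N-N'}(y+c)^{M-M'}$, where
$c\in\C$. The substitution $\xi_i\mapsto g_i\xi_i$ is a filtered chain map
$\tilde C_{f'}\to\tilde C_{f'g}$. For $c\neq0$ it is a quasi-isomorphism,
because the $x_i$ and $y_i$ act nilpotently on $H(P)$. For $c=0$ we have
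$f'g=f$.

In the finite-dimensional model, the differential $\partial_{f'g}$ depends
polynomially on $c$. By semicontinuity,
$\dim H(\tilde C_{f'})\leq\dim H(\tilde C_f)$. Now apply
Lemma~\ref{lem-double}.
\end{proof}

\begin{cor}
For every knot $\cK$ we have
\[
\dim\rH_{\max(N,M)|0}(\cK)\leq\dim\rH_{N|M}(\cK)\leq\dim\rH_{N+M|0}(\cK).
\]
If $\max(N,M)\geq2$, then $\rH_{N|M}$ detects the unknot.
\end{cor}

\begin{proof}
The inequalities combine (a), (b) and (c) of Theorem~\ref{thm-C}. If
$\max(N,M)\geq2$, then the dimension is at least that of reduced Khovanov
homology. The latter equals $1$ only for the unknot \cite{KM}.
\end{proof}

\begin{ex}
The reduced HOMFLY--PT homology of the torus knot $T(3,4)$ has dimension
$11$, and its reduced Khovanov homology has dimension $5$. Its Alexander
polynomial has five non-zero coefficients. Hence $\rH_{1|1}(T(3,4))$ has
dimension exactly $5$, as does knot Floer homology. In particular, the
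spectral sequence from HOMFLY--PT homology to $\gl{1|1}$-homology has
non-zero differentials.
\end{ex}

\end{document}
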